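\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\Cob}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Th}{Th}

\title{Paths in the cobordism category, vector fields,\\ and the Kervaire invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine all dimensions and tangential structures for which every path between objects in the classifying space of the cobordism category is homotopic to a single cobordism. Exceptions occur only for surfaces, where cobordism is symmetric exactly when the Milnor--Wood inequality fails. We also give a presentation of the fundamental group that needs no hypothesis. As an application, we show that a non-bounding closed $n$-manifold with $n-2$ independent vector fields exists exactly for $n=2,4,8,16,32,64,128$.
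\end{abstract}

\section{Introduction}
Let $\theta$ be a real vector bundle of rank $d\geq1$ over a connected CW complex $X$. A $\theta$-structure on a $d$-manifold $W$ is a bundle map $TW\to\theta$. Cobordisms with such structures form the category $\Cob_d^\theta$ of \cite{GMTW}, and each of them defines a path $\gamma_W$ in the classifying space $B\Cob_d^\theta$. We write $\Cob_d$ for the oriented or the unoriented category.

B\"okstedt and Svane \cite{BS} identified the homotopy groups of $B\Cob_{d-r}$ with cobordism groups of manifolds with vector fields. For $d$ odd or $r<\frac d2$, they proved that cobordism by $d$-manifolds with $r$ independent vector fields is symmetric, and that every class in $\pi_{r+1}(B\Cob_{d-r})$ comes from a closed such manifold. Kuroda \cite[Proposition 1.2]{Ku} has since proved symmetry for every $\theta$ when $d\neq2$. His description of the homotopy groups \cite[Theorem 1.1]{Ku} uses manifolds of dimension smaller than the rank of $\theta$, so it does not cover closed $\theta$-manifolds.

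Symmetry and the existence of closed representatives both follow from one property of $\Cob_d^\theta$. In Sections \ref{paths} and \ref{surfaces} we find out exactly when it holds:

\begin{thm}\label{main}
The following are equivalent:
\begin{itemize}
\item[(i)] Every path in $B\Cob_d^\theta$ between two objects is homotopic relative to its endpoints to $\gamma_W$ for a single morphism $W$.
\item[(ii)] Either $d\neq2$, or $d=2$ and $S^2$ admits a $\theta$-structure.
\end{itemize}
\end{thm}

For $d=2$ the two consequences are independent, and we characterize each of them. Let $\Z^w$ denote the integers twisted by $w_1(\theta)$. A \emph{test surface} is a closed connected surface $S$ with a map $f:S\to X$ and an isomorphism $\det TS\cong f^*\det\theta$. It defines a class in $H_2(X;\Z^w)$, on which the Euler class of $\theta$ takes a value $e(S)\in\Z$. Let $H_\theta\subseteq H_2(X;\Z^w)$ be the subgroup on which $w_2(\theta)+w_1(\theta)^2$ vanishes.

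\begin{thm}\label{two}
Let $d=2$.
\begin{itemize}
\item[(a)] The relation of $\theta$-cobordism is symmetric if and only if some test surface violates the Milnor--Wood inequality
\begin{equation}\label{MW}
|e(S)|\leq\max(0,-\chi(S)).
\end{equation}
\item[(b)] Every class in $\pi_1(B\Cob_2^\theta)$ comes from a closed $\theta$-surface if and only if $S^2$ admits a $\theta$-structure or $H_\theta$ is generated by tori and Klein bottles with $\theta$-structures.
\end{itemize}
\end{thm}

In particular, the closed representatives of \cite{BS} exist without exception.

\begin{cor}\label{fields}
For all $d\geq1$ and $0\leq r\leq d$, every class in $\pi_{r+1}(B\Cob_{d-r})$ is represented by a closed $d$-manifold with $r$ independent tangent vector fields. This is true with or without orientations.
\end{cor}

For $d\neq2$, this corollary can also be obtained by inserting Kuroda's result into \cite[Theorems 3.5 and 4.5]{BS}. That argument needs inverses of closed manifolds, which \cite{BS} constructs only for vector fields.

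In Section \ref{relations} we give a presentation of $\pi_1(B\Cob_d^\theta)$ for all $d$ and $\theta$. We also show that for $d=2$ the group defined by the chimera relations of \cite{BS} need neither surject onto $\pi_1(B\Cob_2^\theta)$ nor inject into it.

The last section concerns the question of which classes in the unoriented cobordism group $\mathfrak N_n$ contain a manifold with $r$ independent vector fields; see \cite{St1,Ko} for earlier work. All Stiefel--Whitney numbers involving $w_{n-r+1},\dots,w_n$ must vanish. We settle the case $r=n-2$.

\begin{thm}\label{kervaire}
Let $n\geq2$. If $n$ is a power of $2$, there is exactly one non-zero class $z_n\in\mathfrak N_n$ whose Stiefel--Whitney numbers involving $w_3,\dots,w_n$ all vanish. Otherwise there is none. For $n>2$, the class $z_n$ contains a manifold with $n-2$ independent vector fields if and only if there is a framed manifold of Kervaire invariant one in dimension $n-2$.
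\end{thm}

Such framed manifolds exist exactly in dimensions $2,6,14,30,62,126$; see \cite{HHR} and, for $126$, \cite{LWX}. So a non-bounding closed $n$-manifold with $n-2$ independent vector fields exists if and only if
\[
n\in\{2,4,8,16,32,64,128\}.
\]
The classes $z_{256},z_{512},\dots$ show that the Stiefel--Whitney conditions are not sufficient. Stong \cite{St2} studied the analogous problem for normal bundles. Reformulations of the Kervaire invariant problem by stably spherical homology classes, one of which enters our proof, go back to Eccles \cite{Ec} and Snaith--Tornehave \cite{ST}.

\section{Tangential structures and Thom spectra}\label{setup}
Bundle maps are fiberwise isomorphisms, taken to be isometries when convenient. An object of $\Cob_d^\theta$ is a closed $(d-1)$-manifold $M$ with a bundle map $TM\oplus\R\to\theta$. A morphism $M_0\to M_1$ is a cobordism with a $\theta$-structure extending the given ones, where $\R$ points inward along $M_0$ and outward along $M_1$. We write $W\cup V$ for $W$ followed by $V$. A disconnected $X$ can be treated one component at a time.

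Let $MT(\theta)$ be the Thom spectrum of $\R^d-\theta$. By the Pontryagin--Thom theorem, $\pi_n(MT(\theta))$ is the cobordism group of closed $n$-manifolds $M$ with a bundle map $TM\oplus\R^{d-n+N}\to\theta\oplus\R^N$, for $N$ large. The main theorem of \cite{GMTW} gives
\begin{equation}\label{gmtw}
\pi_k(B\Cob_d^\theta)\cong\pi_{d+k-1}(MT(\theta)).
\end{equation}
For $k=0$ an object goes to its cobordism class. For $k=1$ and $W$ closed, $\gamma_W$ goes to the class of $W$.

Let $U_k$ be the universal bundle over $BO(k)$ or $BSO(k)$, and put $MT(k)=MT(U_k)$. Manifolds with $r$ independent vector fields correspond to $\theta=U_{d-r}\oplus\R^r$. In this case $MT(\theta)=MT(d-r)$, so
\begin{equation}\label{shift}
\pi_1(B\Cob_d^\theta)\cong\pi_d(MT(d-r))\cong\pi_{r+1}(B\Cob_{d-r}).
\end{equation}

Let $h\Cob$ be the ordinary category of $\theta$-cobordisms, taken up to diffeomorphism and homotopy of structures relative to the boundary. The fundamental groupoid of $B\Cob_d^\theta$, based at the objects, is obtained by inverting all morphisms of $h\Cob$; see \cite[Theorems 3.4 and 5.1, Lemma 5.2]{BS}. We may therefore study paths in $h\Cob$, where disjoint union is a symmetric monoidal structure.

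Reflecting the summand $\R$ turns an object $M$ into an object $M^\vee$. A morphism $M\to M'$ can be read as a morphism $\emptyset\to M^\vee\sqcup M'$. In particular, the cylinder is a morphism $\emptyset\to M^\vee\sqcup M$.

\section{Representing paths by single morphisms}\label{paths}
In this section we prove that (ii) implies (i) in Theorem \ref{main}. We start from a stable structure and remove the obstruction to destabilizing it by connected sums. Corrections of this kind go back to Reinhart \cite{Re} and also appear in \cite[Theorem 4.1]{BS}.

\begin{defi}
A stable $\theta$-structure on a compact $d$-manifold $W$ is a bundle map $\ell:TW\oplus\R\to\theta\oplus\R$ that has the form $\ell_0\oplus\mathrm{id}$ near $\partial W$.

Let $\eps$ be the unit vector of $\R$, and write $s=\ell^{-1}(\eps)=\xi+t\eps$ with $\xi$ tangent to $W$. After a small perturbation, $\xi$ has finitely many zeros in the region $t<0$. The sum of their indices is denoted $\ind(W)$.
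\end{defi}

One trivial summand is enough. Indeed, the pair $(O(d+N),O(d+1))$ is $d$-connected, so further summands can be removed by a homotopy relative to $\partial W$.

\begin{lem}\label{index}
The integer $\ind(W)$ depends only on the homotopy class of $\ell$ relative to $\partial W$, and it has the following properties.
\begin{itemize}
\item[(a)] If $W$ is connected and $\ind(W)=0$, then $\ell$ is homotopic relative to $\partial W$ to the stabilization of a $\theta$-structure.
\item[(b)] Let $V$ be a cobordism from $W$ to $W'$ with a bundle map $TV\to\theta\oplus\R$ extending their stable structures, all data being products near $\partial W\times[0,1]$. Then
\[
\ind(W')-\ind(W)=\chi(V)-\chi(W).
\]
\item[(c)] If $W$ is a closed connected surface, then $2\ind(W)=\chi(W)-e(W)$, where $\det\ell$ is used to make $W$ a test surface.
\end{itemize}
\end{lem}

\begin{proof}
Both $s$ and $\eps$ are sections of the $S^d$-bundle of $TW\oplus\R$. The only obstruction to a homotopy between them relative to $\partial W$ lies in $H^d(W,\partial W)$ with coefficients in the orientation sheaf. For connected $W$ this group is $\Z$, and the obstruction is the intersection number of $s$ with $-\eps$. Up to a universal sign this is $\ind(W)$, which proves invariance. A homotopy from $s$ to $\eps$ lifts to a homotopy of $\ell$, ending at a map that preserves $\eps$. This proves (a).

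For (b), double everything along $\partial W\times[0,1]$. Both sides of the formula are doubled, and it involves only the vector field $s$, so we may assume that $W$ and $W'$ are closed. Now $s$ is a nowhere zero vector field on $V$. Morse's formula \cite{Mo} says that $\chi(V)$ is the total index of its tangential component over the part of $\partial V$ where $s$ points inward. On $W'$ this part is $t<0$ and contributes $\ind(W')$. On $W$ it is $t>0$ and contributes $\chi(W)-\ind(W)$.

For (c), make all zeros of $\xi$ non-degenerate, and let $a$ be their total index in the region $t>0$. Then $\chi(W)=a+\ind(W)$. The pullback of $\theta$ is $s^\perp$, and the projection of $\eps$ to $s^\perp$ has the same zeros as $\xi$. Near each zero it equals $\pm\xi$ to first order. There the local orientations of $s^\perp$ and $TW$ agree if $t>0$ and differ if $t<0$. Hence $e(W)=a-\ind(W)$.
\end{proof}

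We use (b) in two ways. For $1\leq p\leq d-1$, attach a trivial $p$-handle to $W\times[0,1]$ inside $W\times[0,2]$. The bundle map extends over the handle, and
\begin{equation}\label{handle}
\ind\bigl(W\#(S^p\times S^{d-p})\bigr)=\ind(W)+(-1)^p.
\end{equation}
Next let $T$ be a closed manifold with a stable $\theta$-structure. Since $X$ is connected, we can join $W$ and $T$ by a $1$-handle over which the bundle map extends, after reflecting one attaching disk if necessary. Then
\begin{equation}\label{sum}
\ind(W\#T)=\ind(W)+\ind(T)-1.
\end{equation}
For closed $W$, the first operation preserves the class in $\pi_d(MT(\theta))$, and the second adds $[T]$.

\begin{prop}\label{destab}
Assume (ii) of Theorem \ref{main}, and let $W$ have a stable $\theta$-structure. Then there is a compact $\theta$-manifold $W'$ with the same boundary and the same structure near it. If $W$ is closed, we can arrange that $[W']=[W]$ in $\pi_d(MT(\theta))$.
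\end{prop}

\begin{proof}
We may assume that $W$ is connected. If $d\geq3$, then \eqref{handle} with $p=1$ or $p=2$ changes the index by either sign and keeps $W$ connected. We make the index zero and apply Lemma \ref{index}(a).

If $d=2$, then \eqref{handle} lowers the index. To raise it, stabilize a $\theta$-structure on $S^2$ and reflect the summand $\R$. The resulting sphere $T$ has $[T]=-[S^2]$. It has $s=-\eps$, so $\ind(T)=2$. By \eqref{sum}, connected sum with $T$ raises the index by one. Each time we do this, we add a disjoint $\theta$-sphere to restore the cobordism class.

If $d=1$, compose $\ell$ with a map $W\to SO(2)$ of degree $k$ supported in a small interval. This changes the index by $\pm k$, so we can make it zero. For closed $W$, the class changes by $k$ times that of the Lie framed circle over a point of $X$. That circle is a $\theta$-manifold and has order at most two, so adding a disjoint copy when $k$ is odd restores the class.
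\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (ii)$\Rightarrow$(i)]
Let $\gamma$ be a path from $M_0$ to $M_1$. By \eqref{gmtw}, there is a cobordism from $M_0$ to $M_1$ with a stable $\theta$-structure. Proposition \ref{destab} turns it into a morphism $W:M_0\to M_1$.

The functor $-\sqcup M_0$ induces a self-equivalence of $B(h\Cob)$ with inverse $-\sqcup M_0^\vee$, since the cylinder gives natural transformations from the identity to both composites. Hence the loop $\gamma\cdot\gamma_W^{-1}$ at $M_0$ is the image of a loop at $\emptyset$. By \eqref{gmtw} and Proposition \ref{destab}, the latter is $\gamma_N$ for a closed $\theta$-manifold $N$. Therefore $\gamma\simeq\gamma_{N\sqcup W}$.
\end{proof}

\section{Surfaces and the Milnor--Wood inequality}\label{surfaces}
Throughout this section $d=2$. We first decide which test surfaces are stable $\theta$-manifolds.

\begin{lem}\label{parity}
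A test surface $S$ comes from a stable $\theta$-structure if and only if $e(S)\equiv\chi(S)\bmod2$. The image of the Hurewicz map $\pi_2(MT(\theta))\to H_2(X;\Z^w)$ is $H_\theta$.
\end{lem}

\begin{proof}
Rank three bundles over a surface are classified by $w_1$ and $w_2$. The bundles $TS\oplus\R$ and $f^*\theta\oplus\R$ have the same $w_1$, and the congruence says that they have the same $w_2$. After a reflection of $\R$ if necessary, an isomorphism between them induces the given one on determinants, up to homotopy.

Every class in $H_2(X;\Z^w)$ is represented by a test surface. Since $\chi(S)\equiv w_1^2[S]$, the congruence holds exactly when the class lies in $H_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}(a)]
Suppose that $S$ violates \eqref{MW}. If $S=\R P^2$, pass to its double cover. If $S=S^2$, precompose with a degree one map from the torus. Changing the sign of the determinant isomorphism if necessary, we obtain $e(S)<\chi(S)\leq0$.

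Now $\pi_1(S)$ surjects onto $\Z$, so $S$ has a connected fourfold cover $T$. Both $e(T)$ and $\chi(T)$ are even, and $\chi(T)-e(T)\geq4$. By Lemmas \ref{parity} and \ref{index}(c), $T$ has a stable $\theta$-structure with $\ind(T)\geq2$.

If there is a morphism $M_0\to M_1$, then there is a stable cobordism from $M_1$ to $M_0$. On each component, make the index non-negative by connected sums with $T$, and then zero by \eqref{handle}. Lemma \ref{index}(a) gives a morphism $M_1\to M_0$.

Conversely, assume symmetry. Frame a genus two surface $W$ with one boundary circle and map it to a point of $X$. This is a morphism $\emptyset\to M$. Choose a morphism $V:M\to\emptyset$ and discard its closed components. The $\theta$-surface $S=W\cup V$ has $e(S)=\chi(S)$. Replacing $W$ by a disk mapped to the same point gives a test surface $S'$ in the same homology class, with $\chi(S')=\chi(S)+4$. Since $\chi(S')\leq2$,
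\[
|e(S')|=4-\chi(S')>\max(0,-\chi(S')).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}(b)]
If $S^2$ has a $\theta$-structure, Proposition \ref{destab} applies. Assume that it has none. Then $\R P^2$ has none either, so every closed connected $\theta$-surface has $e=\chi\leq0$.

Suppose that all classes are represented by closed $\theta$-surfaces. Then the homomorphism $e:\pi_2(MT(\theta))\to\Z$ takes no positive value, so it is zero. Thus every closed connected $\theta$-surface is a torus or a Klein bottle. These generate $H_\theta$ by Lemma \ref{parity}.

For the converse, let $E\subseteq\pi_2(MT(\theta))$ consist of the classes of disjoint unions of $\theta$-tori and $\theta$-Klein bottles. The negative of such a surface is obtained by reflecting the stabilizing summand, and it has index $\chi=0$ on each component. So $E$ is a subgroup by Lemma \ref{index}(a). By assumption it surjects onto $H_\theta$. It remains to show that it contains the kernel of the Hurewicz map.

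We may assume that the $1$-skeleton $X^{(1)}$ is a wedge of circles. The kernel is the image of the middle term of the exact sequence
\[
\pi_2^s\to\pi_2\bigl(MT(\theta|_{X^{(1)}})\bigr)\to\bigoplus_{1\text{-cells}}\pi_1^s ,
\]
whose second map takes the framed preimage of a point in each $1$-cell. The group $\pi_2^s$ is generated by the Lie framed torus. Over each circle, $\theta\cong L\oplus\R$ for a line bundle $L$. The unit circle bundle of $L\oplus\R$ is a torus or a Klein bottle, and its tangent bundle is the pullback of $L\oplus\R$, with $L$ vertical. Its fiber has the Lie framing and so generates $\pi_1^s$. Hence $\theta$-tori and $\theta$-Klein bottles generate the middle term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (i)$\Rightarrow$(ii)]
Suppose that (i) holds, that $d=2$, and that $S^2$ has no $\theta$-structure. By Theorem \ref{two}(b), $e$ vanishes on $H_\theta$. This subgroup has index at most two, so $e$ vanishes on all test surfaces. By Theorem \ref{two}(a), cobordism is not symmetric. This contradicts (i).
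\end{proof}

\begin{proof}[Proof of Corollary \ref{fields}]
Use \eqref{shift}. Theorem \ref{main} applies unless $d=2$ and $r\geq1$. In those cases, either the components of $X$ are contractible, or $X=\R P^\infty$ and $\theta=U_1\oplus\R$. For the latter, $H_2(X;\Z^w)=\Z/2$ is generated by $\R P^2$, on which $w_2(\theta)+w_1(\theta)^2$ is non-zero. So $H_\theta=0$ in each case, and Theorem \ref{two}(b) applies.
\end{proof}

\begin{ex}
The oriented plane bundle of Euler number $3$ over $S^2$ has a symmetric cobordism relation, but not all its loops have closed representatives. For the trivial bundle over a point it is the other way round. By Wood's theorem \cite{Wo}, \eqref{MW} holds for every oriented $\theta$ whose circle bundle is flat, so cobordism is never symmetric for these structures.
\end{ex}

\section{Generators and relations}\label{relations}
Let $F$ be the free abelian group on the diffeomorphism classes of closed $\theta$-manifolds, with $[\emptyset]=0$. Let $C$ be generated by the chimera relations
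\[
[W_1\cup W_3]+[W_2\cup W_4]=[W_1\cup W_4]+[W_2\cup W_3]
\]
for $W_1,W_2:\emptyset\to M$ and $W_3,W_4:M\to\emptyset$. The quotient $F/C$ is also known as the SKK group; compare \cite{HSV}. By \cite[Theorem 6.2]{BS}, the map
\begin{equation}\label{skk}
F/C\to\pi_1(B\Cob_d^\theta)
\end{equation}
is an isomorphism when cobordism is symmetric. This covers $d\neq2$ and, by Theorem \ref{two}, all $\theta$ of rank two that violate \eqref{MW}. The next presentation is always valid.

\begin{thm}\label{pres}
For all $d$ and $\theta$, the group $\pi_1(B\Cob_d^\theta)$ is generated by the loops $\langle W,W'\rangle=\gamma_W\cdot\gamma_{W'}^{-1}$, where $W,W':\emptyset\to M$ are morphisms in $h\Cob$ with a common target. A complete set of relations is
\[
\langle W,W'\rangle\langle W',W''\rangle=\langle W,W''\rangle,\qquad
\langle W\cup V,W'\cup V\rangle=\langle W,W'\rangle .
\]
\end{thm}

\begin{proof}
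Let $\mathcal D\subseteq h\Cob$ be the full subcategory of objects that receive a morphism from $\emptyset$. For $A\in\mathcal D$, let $\mathcal D_A\supseteq\mathcal D$ be the full subcategory of those $M$ with $M\sqcup A\in\mathcal D$. A morphism $\emptyset\to A$ gives a natural transformation from the identity to $-\sqcup A$. Hence $B\mathcal D\to B\mathcal D_A$ is a homotopy equivalence.

The $\mathcal D_A$ form a directed family under disjoint union. We claim that they exhaust the component of $\emptyset$. Consider a morphism $M\to M'$. If $M\in\mathcal D_A$, then $M'\in\mathcal D_A$. If $M'\in\mathcal D_A$, put $A'=(M^\vee\sqcup M')\sqcup A\in\mathcal D$. Then
\[
M\sqcup A'\cong(M\sqcup M^\vee)\sqcup(M'\sqcup A)\in\mathcal D,
\]
so $M\in\mathcal D_{A'}$. The claim follows, and $\pi_1(B\Cob_d^\theta)=\pi_1(B\mathcal D)$.

Let $\Gamma$ be the group with the stated presentation. The relations hold for the loops, so there is a map $\Gamma\to\pi_1(B\mathcal D)$. Choose $W_M:\emptyset\to M$ for each $M\in\mathcal D$, with $W_\emptyset=\emptyset$. Sending $V:M\to M'$ to $\langle W_M\cup V,W_{M'}\rangle$ defines a functor $\mathcal D\to\Gamma$, by the two relations. The induced map $\pi_1(B\mathcal D)\to\Gamma$ takes the loop $\langle W,W'\rangle$ to $\langle W,W_M\rangle\langle W',W_M\rangle^{-1}=\langle W,W'\rangle$. The other composite is also the identity, because the paths $\gamma_{W_M}$ cancel in pairs along any loop.
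\end{proof}

Two examples show that \eqref{skk} cannot replace this presentation. In both, $\theta$ is trivial of rank two. Thus $\pi_1(B\Cob_2^\theta)=\pi_2^s(X_+)$, and closed $\theta$-surfaces are unions of tori. We do not classify the structures satisfying \eqref{MW} for which \eqref{skk} is bijective.

\begin{ex}
Let $X$ be the closed oriented surface of genus two. It is stably parallelizable, so $\pi_2^s(X_+)\to H_2(X)=\Z$ is onto. Every map from a torus to $X$ has degree zero. Hence \eqref{skk} is not surjective.
\end{ex}

\begin{ex}
Let $X$ be the exterior of the figure-eight knot. It is a homology circle, so $\pi_2^s(X_+)$ has order four. We show that $F/C$ is infinite, so that \eqref{skk} is not injective.

The space $X$ is aspherical, and $\Lambda=\pi_1(\partial X)\cong\Z^2$ is malnormal in $G=\pi_1(X)$ \cite{HW}. That is, a non-trivial element of $G$ fixes at most one point of $G/\Lambda$. Let $Y\to X$ be the covering belonging to $\Lambda$, and let $c$ be a cocycle generating $H^2(Y;\Z)=\Z$. Call a map from a connected space to $X$ \emph{peripheral} if it is non-trivial on $\pi_1$ and lifts to $Y$. The lift is then unique. For a union $S$ of oriented spheres and tori mapping to $X$, let $\deg S$ be the value of $c$ on the lifts of the peripheral components. Since $\deg\partial X=\pm1$, it suffices to check that $\deg$ respects the chimera relations.

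Surgery on a circle that is null-homotopic in $X$ does not change $\deg$. If the circle bounds a disk in $S$, this follows from $\pi_2(X)=0$. Otherwise it lies in a torus whose map factors through a circle up to homotopy, and that torus contributes zero. So we may cap off, in all four $W_i$, the components of $M$ that are null-homotopic in $X$.

Now a component of $W_i$ is peripheral if and only if the component of $W_i\cup W_j$ containing it is peripheral. Indeed, all remaining boundary circles are essential in $X$, and an abelian subgroup of $G$ preserves the unique fixed point of any of its non-trivial elements. Extend a triangulation of $M$ over each $W_i$, and let $c_i$ be the value of $c$ on the lifted fundamental chains of the peripheral components of $W_i$. By uniqueness the lifts agree along $M$. Hence $\deg(W_i\cup W_j)=c_i+c_j$, which gives the relation.
\end{ex}

\section{Vector fields and the Kervaire invariant}
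We now prove Theorem \ref{kervaire}. Manifolds are unoriented, cohomology has coefficients in $\F_2$, and $\A$ is the Steenrod algebra. An element of an $\A$-module is \emph{hit} if it is a sum of elements $\Sq^iy$ with $i>0$. Hit classes vanish on stable maps from spheres. By Thom's theorem, Stiefel--Whitney numbers identify $\mathfrak N_n$ with the linear forms on $H^n(MO)$ that vanish on hit classes.

Let $p:BO(2)\to BSO(3)$ classify $U_2\oplus\det U_2$. This is the universal $\R P^2$-bundle, with vertical tangent bundle $U_2\otimes\det U_2\cong U_2$. It identifies $H^*(BSO(3))$ with
\[
D=\F_2[u,v]\subseteq\F_2[w_1,w_2],\qquad u=w_2+w_1^2,\quad v=w_1w_2.
\]
We have $\Sq u=u+v+u^2$, $\Sq v=v(1+u+v)$ and $w_1^3=uw_1+v$. The ring $\F_2[w_1,w_2]$ is free over $D$ on $1,w_1,w_2$, and the fiber integral $p_!$ takes the coefficient of $w_2$. The first part of the next lemma is known; see \cite{HP}.

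\begin{lem}\label{hit}
Every element of the ideal $(v)$ is hit in $D$, and $u^m$ is hit if and only if $m+1$ is not a power of $2$. If $m+1$ is a power of $2$, then $u^m+w_2^m$ is hit in $\F_2[w_1,w_2]$.
\end{lem}

\begin{proof}
Squares of positive degree are hit. If $z$ has degree two, then
\[
\Sq^{2k}(zy^2)=z(\Sq^ky)^2+(z\Sq^{k-1}y)^2.
\]
Therefore $zg^2$ is hit whenever $g$ is.

A monomial in $(v)$ is a square, or $vg^2$, or $uvg^2$, or $ug^2$ with $g\in(v)$. We have $vg^2=\Sq^1(ug^2)$ and $uvg^2=\Sq^2(vg^2)+v(\Sq^1g)^2$. The last type is hit by induction on the degree. The same induction shows that $u^m$ is hit unless $m=2^j-1$. For such $m$ it is not hit even in $D/(v)$, since $\binom{m-i}{i}$ is even for $0<i\leq m$. The last claim follows by induction from
\[
u^{2k+1}+w_2^{2k+1}=(w_1u^k)^2+w_2(u^k+w_2^k)^2.\qedhere
\]
\end{proof}

\begin{lem}\label{split}
Let $U$ be the Thom class of $MT(2)$. Then $H^*(MT(2))=\A U\oplus Uw_2D$, and multiplication by $Uw_2$ is $\A$-linear on $D$.
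\end{lem}

\begin{proof}
We have $\Sq U=U/(1+w_1+w_2)$, so $\Sq(Uw_2)=Uw_2$. Moreover,
\[
\Sq U=U\frac{1+w_1}{1+u+v},\qquad \Sq(Uw_1)=U\frac{w_1+uw_1+v}{1+u+v}.
\]
Thus $K=UD\oplus Uw_1D$ is a submodule containing $\A U$. It has dimension $\lfloor n/3\rfloor+1$ in degree $n$. It suffices to show that the elements $\Sq^{n-k}\Sq^kU$ for $0\leq k\leq n/3$ are independent.

Write $w_1=a+b$ and $w_2=ab$, and identify $U$ with $(ab)^{-1}\in\F_2[a^{\pm1},b^{\pm1}]$. Then $\Sq^kU=\sum_{i=0}^ka^{i-1}b^{k-i-1}$. For $k\geq1$, the operation $\Sq^{n-k}$ kills the terms with $0<i<k$ by instability, so
\[
\Sq^{n-k}\Sq^kU=\sum_{l=0}^{k-1}\binom{k-1}{l}\bigl(a^{n-k-l-1}b^{k-1+l}+a^{k-1+l}b^{n-k-l-1}\bigr).
\]
As $n-k-l-1\geq k$, the smallest exponent of $b$ is exactly $k-1$. This is also true of $\Sq^nU$ for $k=0$, and independence follows.
\end{proof}

The kernel of the surjection $H^*(MO)\to H^*(MT(2))$ is spanned by the monomials involving some tangential $w_i$ with $i\geq3$. So Lemmas \ref{hit} and \ref{split} prove the assertions of Theorem \ref{kervaire} on Stiefel--Whitney numbers. They also show that $z_n$, for $n=2m+2$, is detected by the number $w_2u^m$. From now on $m=2^j-1$ with $j\geq1$.

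\begin{lem}\label{reduce}
The class $z_{2m+2}$ contains a manifold with $2m$ independent vector fields if and only if there is a $\varphi\in\pi_{2m}^s(BSO(3))$ with $\langle u^m,\varphi\rangle=1$.
\end{lem}

\begin{proof}
Let $M\in z_{2m+2}$ have $TM\cong E\oplus\R^{2m}$. The zero set $Z$ of a generic section of $E$ is stably framed, and $E\oplus\det E$ maps it to $BSO(3)$. We have $u^m[Z]=w_2u^m[M]=1$.

Conversely, represent $\varphi$ by a stably framed $Z\to BSO(3)$, and let $M\to Z$ be the pullback of $p$. Then $TM$ is stably isomorphic to the vertical plane bundle, so $M$ defines a class in $\pi_{2m+2}(MT(2))$. Since $w_2u^m[M]=u^m[Z]=1$, it lies in $z_{2m+2}$. By Corollary \ref{fields}, it is cobordant to a manifold with $2m$ independent vector fields.
\end{proof}

To decide when $\varphi$ exists, we use three known results. Here $Y$ is a pointed connected CW complex, $D_2Y$ is its quadratic construction, and $C_f$ is the cone of a stable map $f$.

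\begin{itemize}
\item[(1)] There is a framed $2m$-manifold of Kervaire invariant one if and only if $\Sq^{m+1}x^m\neq0$ in $C_f$ for some $f\in\pi_{2m}^s(\R P^\infty)$, where $x$ generates $H^1(\R P^\infty)$. This is a form of the theorems of Browder and Kahn--Priddy; see \cite{Ec} and \cite[\S1.8]{Sn}.
\item[(2)] The group $\pi_{2m}^s(K(\Z/2,m))$ has order two, and $f$ is non-zero if and only if $\Sq^{m+1}\iota\neq0$ in $C_f$, where $\iota$ is the fundamental class \cite[\S1]{Br}.
\item[(3)] The stable Hopf invariant $h:\pi_{2m}^s(Y)\to\pi_{2m}^s(D_2Y)$ is natural for maps of spaces. Its composite with the transfer $D_2Y\to Y\wedge Y$ is induced, up to sign, by the diagonal \cite{Kuhn}. In particular, $\langle\tr(\alpha\otimes\beta),h(f)\rangle=\langle\alpha\beta,f\rangle$.
\end{itemize}

For $\beta\in\tilde H^k(Y)$, let $\PP(\beta)\in H^{2k}(D_2Y)$ be its external square, and let $t$ generate $H^1(B\Sigma_2)$. The standard formulas in $H^*(D_2Y)$, see \cite{Mi}, include
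\begin{align}
\PP(\beta+\beta')&=\PP(\beta)+\PP(\beta')+\tr(\beta\otimes\beta'),\label{add}\\
\Sq^1(t\PP(\beta))&=(k+1)t^2\PP(\beta),\label{sq1}\\
\Sq^2\PP(\beta)&=\tbinom k2t^2\PP(\beta)+\PP(\Sq^1\beta)+\tr(\beta\otimes\Sq^2\beta).\label{sq2}
\end{align}
For $f\in\pi_{2m}^s(Y)$ and $\alpha\in H^m(Y)$, put $q_f(\alpha)=\langle\PP(\alpha),h(f)\rangle$. This is natural for maps of spaces.

\begin{lem}\label{quad}
\begin{itemize}
\item[(a)] If $f$ is zero in cohomology, then $q_f(\alpha)=1$ if and only if $\Sq^{m+1}\alpha\neq0$ in $C_f$.
\item[(b)] For every $f$ and every $\beta\in\tilde H^{m-1}(Y)$, we have $q_f(\Sq^1\beta)=\langle\beta\Sq^2\beta,f\rangle$.
\end{itemize}
\end{lem}

\begin{proof}
In (a), $\Sq^{m+1}\alpha$ is a multiple of the class of the new cell, which is non-zero because $f^*=0$. By naturality we may take $Y=K(\Z/2,m)$ and $\alpha=\iota$. By (2), it is then enough to find one space on which $q$ takes a non-zero value. By \eqref{add} and (3),
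\[
q_f(\alpha+\alpha')=q_f(\alpha)+q_f(\alpha')+\langle\alpha\alpha',f\rangle,
\]
so $S^m\times S^m$ with a stable splitting of its top cell will do.

In (b), $k=m-1$ is even, so $t^2\PP(\beta)$ is hit by \eqref{sq1}. Now evaluate \eqref{sq2} on $h(f)$ and use (3).
\end{proof}

The next proposition is a version for $BSO(3)$ of the criteria in \cite{Ec,ST}; compare \cite[Theorem 8.5]{Sn2}. We give a proof in the form we need. Together with Lemma \ref{reduce}, it completes the proof of Theorem \ref{kervaire}.

\begin{prop}
There is a $\varphi\in\pi_{2m}^s(BSO(3))$ with $\langle u^m,\varphi\rangle=1$ if and only if there is a framed $2m$-manifold of Kervaire invariant one.
\end{prop}

\begin{proof}
For $m=1$ both exist: take the bottom cell and the Lie framed torus. Let $m\geq3$.

Suppose that $f$ is as in (1). It is zero in cohomology because $x^{2m}$ is hit. By Lemma \ref{quad}(a), $\langle\PP(x)^m,h(f)\rangle=1$. The quotient map
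\[
B(\Sigma_2\wr O(1))_+=D_2(\R P^\infty_+)\to D_2\R P^\infty
\]
has a stable section. It pulls $\PP(x)$ back to $w_2$ of the representation $\Sigma_2\wr O(1)\subseteq O(2)$. We obtain an element of $\pi_{2m}^s(BO(2))$ on which $w_2^m$ is non-zero. By Lemma \ref{hit}, so is $u^m$, and we let $\varphi$ be its image under $p$.

Conversely, let $\varphi$ be given. Compose the Becker--Gottlieb transfer \cite{BG} of $p$ with $w_1$ to get
\[
g:\Sigma^\infty BSO(3)_+\to\Sigma^\infty BO(2)_+\to\Sigma^\infty\R P^\infty .
\]
For $k\geq1$, $g^*x^k$ equals $s_k=p_!(w_2w_1^k)$. These classes satisfy
\[
s_0=1,\qquad s_1=s_2=0,\qquad s_{k+3}=us_{k+1}+vs_k.
\]
Hence $s_m\equiv vu^{(m-3)/2}\bmod v^2$. Since $m+1$ is a power of two, $x^{m+1}$ lies in $\A x$, so $s_1=0$ gives $\Sq^1s_m=s_{m+1}=0$. Now $\Sq^1(u^iv^l)=iu^{i-1}v^{l+1}$, so only even powers of $u$ occur in $s_m$. It follows that
\[
s_m=\Sq^1\beta,\qquad\text{where}\quad\beta=us_m/v\equiv u^{(m-1)/2}\bmod v.
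\]
As $(m-1)/2$ is odd, $\beta\Sq^2\beta\equiv u^m\bmod v$. Lemmas \ref{quad}(b) and \ref{hit} give
\begin{equation}\label{one}
q_\varphi(s_m)=\langle u^m,\varphi\rangle=1.
\end{equation}

We claim that $g$ is null on $BSO(2)_+$. The transfer is induced by the equivariant map
\[
S^V\to\Th(\nu)\to\Th(\nu\oplus T\R P^2)=S^V\wedge\R P^2_+,
\]
where $\nu$ is the normal bundle of $\R P^2$ in a representation $V$ of $SO(3)$, and the second arrow uses the zero vector field. Rotation about an axis gives an $SO(2)$-invariant vector field on $\R P^2$ whose only zero is that axis. Scaling it up deforms the map, $SO(2)$-equivariantly, into $S^V\wedge\Delta_+$ for an invariant disk $\Delta$ about the zero. So the restricted transfer factors through $BSO(2)_+\to BO(2)_+$. There $w_1$ is null, which proves the claim.

Let $\rho:BSO(3)\to Y=BSO(3)/BSO(2)$ be the quotient map. By the claim, $g$ factors through a stable map $\bar g:Y\to\R P^\infty$. The image of $\rho^*$ in positive degrees is the ideal $(v)$, so $\rho\varphi$ is zero in cohomology by Lemma \ref{hit}. By naturality and \eqref{one}, $q_{\rho\varphi}(\bar g^*x^m)=1$. Thus $\Sq^{m+1}\bar g^*x^m\neq0$ in $C_{\rho\varphi}$ by Lemma \ref{quad}(a).

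Put $f=\bar g\rho\varphi$. The map $C_{\rho\varphi}\to C_f$ induced by $\bar g$ shows that $\Sq^{m+1}x^m\neq0$ in $C_f$. Now apply (1).
\end{proof}

\end{document}
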